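\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(d)}}

\title{Scaling limits of random plane quadrangulations\\ with a simple boundary of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

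\begin{document}
\maketitle

\begin{abstract}
We find all the scaling limits of a uniform quadrangulation with $n$ inner faces and a simple boundary of length $p_n$, over the whole range $2\le p_n\le 2n+2$. The limit is the Brownian sphere when $p_n\ll\sqrt n$, a Brownian disk when $p_n$ is of order $\sqrt n$, and the Brownian tree when $p_n\gg\sqrt n$. In the last case, distances are of order $\sqrt{p_n}$, with a constant given by an explicit Lambert-type series depending on $p_n/n$. All convergences hold for the Gromov--Hausdorff--Prokhorov--uniform topology.

The proof combines a version of the restriction method of Bettinelli, Curien, Fredes and Sep\'ulveda with an exact analysis of the simplicity constraint in the encoding by labeled trees.
\end{abstract}

\section{Introduction}

A large random map with a boundary looks like a sphere, a disk or a tree, according to how its perimeter compares with the square root of its area. This trichotomy is well understood when the boundary may touch itself. Requiring a simple boundary amounts to conditioning on an event whose probability is exponentially small in the perimeter. We show that the trichotomy survives this conditioning, and we compute the effect of the conditioning on distances.

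\subsection*{Plane maps}
A \emph{quadrangulation with a boundary} is a plane map with a distinguished \emph{external} face, in which all other faces, called \emph{inner}, have degree~$4$. Its \emph{area} is the number of inner faces and its \emph{perimeter} is the degree of the external face. It is rooted at an oriented edge having the external face on its right, and the origin of this edge is the \emph{root vertex}. The boundary is \emph{simple} if it is a simple cycle, and vertices not on it are called \emph{inner}. A quadrangulation with a simple boundary, area $n\ge1$ and perimeter $p$ exists exactly when $p$ is even and $2\le p\le 2n+2$.

\subsection*{Earlier work}
Le Gall \cite{LG13} and Miermont \cite{Mie} proved that uniform quadrangulations converge to the Brownian sphere. For a general boundary, Bettinelli \cite{Bet} treated short and long boundaries, and Bettinelli and Miermont \cite{BM1} treated the intermediate regime, where the Brownian disk appears. See \cite{BMR,Mar,BM2} for extensions.

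For simple boundaries, Bouttier and Guitter \cite{BG} computed distance statistics, which point to the same phase diagram. Gwynne and Miller \cite{GM} proved convergence to the Brownian disk when the area is random; see \cite{AHS} for triangulations. For fixed area $n$, Bettinelli, Curien, Fredes and Sep\'ulveda \cite{BCFS} obtained Gromov--Hausdorff convergence when $p_n/\sqrt n$ has a finite positive limit. In the extreme case $p_n=2n+2$, the map is a dissection of a polygon, and Gromov--Hausdorff convergence to the Brownian tree is due to Curien, Haas and Kortchemski \cite{CHK}. To our knowledge, no other regime had been settled.

\subsection*{Setting and notation}
Let $\tQ_{n,p}$ be uniform among quadrangulations with a simple boundary, area $n$ and perimeter $p$. For such a map $\mathbf q$ and $a>0$, we write $a\mathbf q$ for the metric graph with edges of length $a$. It is equipped with the probability measure proportional to vertex degrees, and with the curve $\beta$ that goes around the boundary at constant speed during $[0,1]$, starting from the root vertex. Convergence of such spaces refers to the Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology, recalled in Appendix~\ref{app}.

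For $\alpha>0$, let $\BD_\alpha$ be the Brownian disk of unit area and perimeter $\alpha$, with its area measure and its boundary curve reparametrized by $[0,1]$. Let $\BD_0$ be the Brownian sphere, with a constant curve located at a point sampled from its area measure. Let $\cT$ be the Brownian tree, that is, the quotient of $[0,1]$ by the pseudometric $\be_s+\be_t-2\min_{[s,t]}\be$, where $\be$ is a normalized Brownian excursion. Its curve is the projection from $[0,1]$, and its measure is the image of Lebesgue measure.

\subsection*{Scaling limits for all perimeters}
For $x\in[0,1)$, set $\omega=(1+x+x^2)/3$ and
\begin{equation}\label{defA}
A(x)=\frac{1+2\omega}{3}+\frac{2(1-x)^2(1-x^2)}{9}\sum_{j\ge1}\frac{\omega^j}{1-x^{j+2}}\,.
\end{equation}
This function is positive and continuous, with $A(0)=2/3$ and $A(x)\to1$ as $x\to1$.

\begin{thm}\label{main}
Let $(p_n)$ be even integers with $2\le p_n\le 2n+2$.
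\begin{enumerate}
\item[(i)] If $p_n/(2\sqrt{2n})\to\alpha\in[0,\infty)$, then
\[\Big(\frac9{8n}\Big)^{1/4}\,\tQ_{n,p_n}\tod\BD_{3\alpha}\,.\]
\item[(ii)] If $p_n/\sqrt n\to\infty$, define $x_n\in[0,1)$ by $\dfrac{9x_n}{(1-x_n)^2}=\dfrac{2n+2}{p_n}-1$. Then
\[\frac1{A(x_n)\sqrt{3p_n}}\,\tQ_{n,p_n}\tod\cT\,.\]
\end{enumerate}
Both convergences hold for the GHPU topology.
\end{thm}

Every sequence $(p_n)$ has a subsequence covered by (i) or (ii). In particular, the diameter is always of order $n^{1/4}+p_n^{1/2}$.

For a general boundary of length $p\gg\sqrt n$, the normalization is $\sqrt p$, whatever $p/n$ \cite{Bet}. In the disk regime, a simple boundary of length $p$ behaves as a general one of length $3p$. Part (ii) shows that this rule persists as long as $p=o(n)$, and that in general the factor $3$ must be replaced by $3A(x_n)^2$, which equals $4/3$ for dissections.

\begin{rem}
For $\alpha>0$, the Gromov--Hausdorff version of (i) is the main theorem of \cite{BCFS}, whose authors remark, without giving a proof, that it extends to the GHPU topology. The main new statements are the case $\alpha=0$ and part (ii).
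\end{rem}

Section~\ref{secmethod} reduces the theorem to three propositions. Two of them are proved in Section~\ref{seccomp} by exact counting. The third, which produces the constant $A$, is proved in Section~\ref{secbij}.

\section{Method of proof}\label{secmethod}

As in \cite{BCFS}, we first obtain the limit for a proxy of random size, and then compare it with the model of fixed size through large common parts. Our restrictions differ from those of \cite{BCFS}: they are chosen so that only mild properties of the limit space are needed. Other ways of passing from random to fixed sizes are developed in \cite{Fle,Stu}. From now on, boundaries are simple unless otherwise stated, and the index $n$ is often omitted.

\subsection{Proxy maps}

A map has \emph{type} $(k,\ell)$ if it has $k$ inner vertices and perimeter $2\ell$. It then has area $k+\ell-1$ and $2k+3\ell-2$ edges. We set
\[\kappa=k/\ell,\qquad \sigma^2=k(\kappa+3)(2\kappa+3)/9,\]
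and consider sequences of types such that
\begin{equation}\label{regime}
\ell\to\infty,\qquad k=O(\ell^2).
\end{equation}
Then $\sigma=O(k)$. A sequence $(k',\ell')$ is \emph{close} to $(k,\ell)$ if $\ell'\sim\ell$ and $k'-\kappa\ell'=o(\sigma)$; for $k=0$, the latter means $k'=0$. This relation is symmetric. It forces $k'\sim k$, and $k'=k$ eventually if $k$ is bounded.

A \emph{proxy} for $(k,\ell)$ is a sequence of random maps $Y_n$, uniform given their type $(K,L)$, such that $L\le\ell$ and $(K,L)$ is close to $(k,\ell)$ in probability. After modification on events of vanishing probability, we may assume that $(K,L)$ takes its values in deterministic sets of types that are uniformly close to $(k,\ell)$.

We use the following known results.
\begin{enumerate}
\item[(K1)] Let $p_n\sim2\alpha\sqrt{2n}$ be even, with $\alpha>0$. Let $Y_n$ be the largest component with a simple boundary (the \emph{core}) of a uniform quadrangulation with area $n$ and a general boundary of length $3p_n$. Outside an event of vanishing probability, $Y_n$ is uniform given its type. Its area and perimeter are equivalent in probability to $n$ and $p_n$, and $(9/8n)^{1/4}Y_n\to\BD_{3\alpha}$ for the GHPU topology. See \cite[Theorem~1.3]{GM} and \cite[Section~2.1]{BCFS}.
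\item[(K2)] For $\alpha\in[0,\infty)$, uniform quadrangulations with area $n$ and a general boundary of length $(2\alpha+o(1))\sqrt{2n}$, rescaled by $(9/8n)^{1/4}$, converge to $\BD_\alpha$. Here the measure is uniform on vertices and the boundary is recorded as a compact subset \cite[Theorem~1.1]{BM2}. This applies to $\tQ_{n,2}$, since a boundary of length $2$ is simple. By a diagonal argument, $\BD_\alpha\to\BD_0$ as $\alpha\to0$. The latter holds for the GHPU topology, because the boundary shrinks to a point.
\item[(K3)] Almost surely, $\BD_0$ is homeomorphic to the sphere \cite{LGP}, and $\BD_\alpha$ to the closed disk for $\alpha>0$ \cite{Bet}. Their area measures have no atoms.
\end{enumerate}

\subsection{Restrictions}\label{secrestr}

Two faces are \emph{adjacent} if they share an edge. A \emph{hole} is a connected set of inner faces whose complement, external face included, is also connected. By planar duality, a hole is bounded by a simple cycle, so it forms a quadrangulation with a simple boundary, its \emph{filling}. Erasing the filling leaves a map $\br$ with an empty face, which we call a \emph{restriction}. A \emph{completion} of $\br$ is obtained by gluing into this face any filling of the same perimeter. A \emph{selection rule} chooses a hole in some of the maps of a given perimeter, in such a way that it chooses the new filling in every completion of the resulting restriction.

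For $r\ge1$, call a face \emph{$r$-near} if it has a vertex at distance less than $r$ from the root vertex. These faces form a connected set containing the external face. The connected components of the other faces are therefore holes, called \emph{$r$-holes}. Each $(r+1)$-hole lies in an $r$-hole. We need three observations.

First, the boundary edges incident to an $r$-hole form an arc, whose length is called the \emph{width} of the hole. Indeed, join two such edges by a curve inside the hole that avoids vertices. All vertices at distance less than $r$ lie on the side of the root, so all faces on the other side belong to the hole.

Second, if the width is positive, we may \emph{stretch} the restriction by inserting an even number of edges in this arc. In any completion, stretched or not, the vertices at distance less than $r$ and their distances are unchanged. For $r'\le r$, the $r'$-holes are thus unchanged, except that the one containing the erased hole now contains the new filling and gains the inserted edges.

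Third, if a vertex of an inner face outside an $r$-hole is at distance $D$ from the root vertex, then it is at distance at most $D+1$ within the restriction. Indeed, follow a geodesic until it first meets the hole. The meeting point lies on an $r$-near inner face, so it is at distance at most $r+1$ within the restriction, and at least $r$ in the map.

\begin{lemma}\label{bighole}
Suppose that $a_n\to0$ and that $a_nY_n$ converges to a space $\cS$ such that $\cS\setminus\{\beta(0)\}$ is a.s.\ connected and $\beta(0)$ is not an atom. For every $\eta>0$ there is $\xi\in(0,\eta)$ such that, for large $n$, with probability at least $1-\eta$, some $\lfloor\xi/a_n\rfloor$-hole has the following property: the inner faces outside it form a proportion at most $\eta$ of the area, and all their vertices are within distance $\eta/a_n$ of the root vertex.
\end{lemma}

\begin{proof}
The space $\cS$ is compact and geodesic, so $\cS\setminus\{\beta(0)\}$ is path connected. Hence any two points at distance at least $\eta'/2$ from $\beta(0)$ can be joined outside a ball around $\beta(0)$ of some fixed positive radius, which exceeds $3\xi$ with high probability if $\xi$ is small. Approximating these paths, we see that for large $n$, the vertices at distance at least $\eta'/a_n$ can be joined by paths staying at distance more than $2\xi/a_n$. The inner faces around these paths belong to a single $\lfloor\xi/a_n\rfloor$-hole. The remaining faces have their vertices in a ball whose mass is small if $\eta'$ is small, which bounds their number.
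\end{proof}

The lemma also holds if the measure is uniform on vertices: by Euler's formula, the restriction has at least as many vertices as quadrangles.

\subsection{Proof of Theorem~\ref{main} from three propositions}

\begin{prop}[Removing the randomness of the type]\label{Puncond}
Assume \eqref{regime}. Let $X_n$ be uniform of type $(k,\ell)$, let $Y_n$ be a proxy, and let $a_n\to0$. Suppose that $a_nY_n$ converges to $\cS=(\cS,d,\mu,\beta)$ and that, almost surely,
\begin{enumerate}
\item[(a)] $\cS\setminus\{\beta(0)\}$ is connected, $\mu(\{\beta(0)\})=0$, and $\beta(s)\ne\beta(0)$ for almost every $s$;
\item[(b)] there is no neighborhood of $0$ on which $s\mapsto d(\beta(0),\beta(s))$ is nondecreasing.
\end{enumerate}
Then $a_nX_n$ converges to $\cS$.
\end{prop}

\begin{prop}[Short boundaries]\label{Pshort}
If Theorem~\ref{main}(i) holds for all $\alpha>0$, then it holds for $\alpha=0$.
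\end{prop}

\begin{prop}[A proxy for long boundaries]\label{Plong}
Suppose that $\ell\to\infty$, that $k=o(\ell^2)$, and that $k$ is either constant or tends to infinity. Define $x\in[0,1)$ by $\kappa=9x/(1-x)^2$. There is a proxy $Y_n$ such that $(A(x)\sqrt{6\ell})^{-1}Y_n$ converges to $\cT$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell=p_n/2$ and $k=n+1-\ell$. The Brownian tree satisfies (a) and (b), so Propositions~\ref{Puncond} and~\ref{Plong}, applied along subsequences, give (ii).

Let now $\alpha>0$, so that $\sigma\asymp n$. We apply (K1) with $p_n$ replaced by an even integer of the form $(1-o(1))p_n$. If the $o(1)$ is positive and decays slowly enough, then $L\le\ell$ with probability tending to $1$, and the core is a proxy.

It remains to check (a) and (b) for $\BD_{3\alpha}$. Recall from \cite[Section~2]{BM1} that the disk is a quotient of $[0,1]$, built from a first-passage Brownian bridge and a label process $Z$. The point $\beta(u/3\alpha)$ is the image of the hitting time $T_u$ of $-u$ by the bridge, $(Z_{T_u})$ is $\sqrt3$ times an independent Brownian bridge, and
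\[|Z_{T_u}|\le d\big(\beta(0),\beta(u/3\alpha)\big)\le Z_{T_u}-2\min\nolimits_{[0,T_u]}Z\,.\]
Together with (K3), this gives (a). Up to time $T_\alpha$, the construction is absolutely continuous with respect to the one in which both bridges are replaced by Brownian motions. In that model, the event $\{Z_{T_{u/2}}>Z_{T_u}-2\min_{[0,T_u]}Z\}$ has positive probability, which by scaling does not depend on $u$. By Blumenthal's zero--one law, it occurs for arbitrarily small $u$, and (b) follows. Propositions~\ref{Puncond} and~\ref{Pshort} now give (i).
\end{proof}

\section{Comparison of restrictions}\label{seccomp}

\subsection{Law of the restrictions}

By \cite{BG}, the number of maps of type $(i,j)$ is
\begin{equation}\label{count}
w(i,j)=3^{i-1}\frac{(3j)!}{j!\,(2j-1)!}\,\frac{(2i+3j-3)!}{i!\,(i+3j-1)!}\,.
\end{equation}
If a restriction $\br$ comes from a map of type $(k,\ell)$ and a filling of type $(i,j)$, then a uniform map of type $(k,\ell)$ is a completion of $\br$ with probability
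\[\P_{k,\ell}(\br)=w(i,j)/w(k,\ell).\]
With $\kappa>0$ we associate
\begin{equation}\label{param}
\gamma=\frac{\kappa}{3(\kappa+3)},\qquad R=1+3\gamma,\qquad g=\frac{\gamma}{R^2}\in\Big(0,\frac1{12}\Big),
\end{equation}
so that $R=1+3gR^2$. The generating function of \eqref{count} is \cite{BG}
\begin{equation}\label{partition}
\mathcal Z_j=\sum_{i\ge0}w(i,j)g^i=\frac{(3j-3)!}{j!\,(2j-1)!}\,R^{3j-2}\big(j-(3j-2)\gamma\big).
\end{equation}
Define $\psi$ by $\psi(\kappa)=\psi'(\kappa)=0$ and $\psi''(z)=9/\big(z(z+3)(2z+3)\big)$. Note that $\psi''(\kappa)=\ell/\sigma^2$. Stirling's formula gives
\begin{equation}\label{stirling}
w(i,j)g^i=\Theta(i,j)\,\frac{j^{1/2}(i+3j)^{1/2}}{(i+1)^{1/2}(2i+3j)^{5/2}}\Big(\frac{27R^3}4\Big)^je^{-j\psi(i/j)},
\end{equation}
where $\Theta$ does not depend on $\kappa$, is bounded away from $0$ and $\infty$, and converges as $i,j\to\infty$.

\subsection{Good restrictions}

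Assume \eqref{regime}. A type $(i,j)$ is \emph{$M$-good} if
\[\ell/M\le j\le M\ell,\qquad i+1\ge k/M,\qquad|i-\kappa j|\le M\sigma.\]

\begin{lemma}\label{good}
For every $\eta>0$ there is $M$ such that the following holds for large $n$ and every selection rule. In a uniform map of type $(k,\ell)$, the probability that the selected hole has half-perimeter at least $\eta\ell$ and a type that is not $M$-good is at most $\eta$.
\end{lemma}

\begin{proof}
Passing to subsequences, we assume that $k$ is constant or tends to infinity. The first case is immediate, since every hole satisfies $i\le k$ and $2j\le k+2\ell$.

In the second case, let $\pi_j(i)=w(i,j)g^i/\mathcal Z_j$ and write
\[\P_{k,\ell}(\br)=\frac{\pi_j(i)}{\pi_\ell(k)}\cdot\frac{g^{k-i}\mathcal Z_j}{\mathcal Z_\ell}\,.\]
The last factor is the probability of completing $\br$ when maps of perimeter $2\ell$ are weighted by $g$ per inner vertex. These factors sum to at most $1$ over the restrictions produced by a selection rule. It thus suffices to show that any sequence of types with $j\ge\eta\ell$, $i\le k$ and $\pi_j(i)\ge\eta\pi_\ell(k)$ is $M$-good for some $M$.

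Put $z=i/j\le\kappa/\eta$ and $\varrho=(1+\kappa)/(1+z)$. Since $\kappa=O(\ell)$, \eqref{partition} gives $\mathcal Z_j\asymp(27R^3/4)^jj^{-3/2}/(1+\kappa)$. By \eqref{stirling},
\begin{equation}\label{ratio}
\frac{\pi_j(i)}{\pi_\ell(k)}\asymp\varrho^2\sqrt{\frac k{i+1}}\;e^{-j\psi(z)}.
\end{equation}
Suppose that $z\le\kappa/2$, and let $N=k/(1+\kappa)^2$, which is bounded below. In $\psi(z)=\int_z^\kappa(v-z)\psi''(v)\,dv$, keep only $v\in[3b/4,b]$, where $b=\min(\kappa,2z+2)$. This gives $\ell\psi(z)\ge cN\varrho$. Distinguishing $z<1$ from $z\ge1$, we also have $k/(i+1)\le CN\varrho^2$. So \eqref{ratio} is at most $C(N\varrho)^3e^{-c\eta N\varrho}$, and $N$ and $\varrho$ must be bounded. Then $\kappa\to\infty$ and $z\asymp\kappa$.

Thus $z\asymp\kappa$ in all cases. It follows that $j\le k/z=O(\ell)$ and $i\asymp k$. Now \eqref{ratio} gives $j\psi(z)=O(1)$, that is, $|i-\kappa j|=O(\sigma)$.
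\end{proof}

\begin{lemma}\label{close}
Let $(k',\ell')$ be close to $(k,\ell)$, with $\ell'\ge\ell$, and fix $\eta>0$. Consider selection rules on maps of perimeter $2\ell$ that only choose holes of width at least $\eta\ell$ among the $r$-holes, $r\ge1$. Let $\br^+$ be the restriction $\br$ stretched to perimeter $2\ell'$. Then, summing over the restrictions produced by the rule,
\[\sum_{\br}\big(\P_{k,\ell}(\br)-\P_{k',\ell'}(\br^+)\big)_+\longrightarrow0\,.\]
\end{lemma}

\begin{proof}
Let $\Delta k=k'-k$ and $\Delta\ell=\ell'-\ell$, so that $\P_{k',\ell'}(\br^+)=w(i+\Delta k,j+\Delta\ell)/w(k',\ell')$. We claim that, uniformly over $M$-good types,
\begin{equation}\label{flat}
\frac{w(i+\Delta k,j+\Delta\ell)}{w(i,j)}\sim\Gamma_n\,,
\end{equation}
where $\Gamma_n$ does not depend on $(i,j)$. If $k$ is constant, then $\Delta k=0$, and \eqref{count} gives the claim with $\Gamma_n=(27/4)^{\Delta\ell}$.

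If $k\to\infty$, take $\Gamma_n=g^{-\Delta k}(27R^3/4)^{\Delta\ell}$. The polynomial factors in \eqref{stirling} vary by $1+o(1)$. Write $i=\kappa j+v\sigma$. Whenever $j\asymp\ell$, $i\asymp k$ and $v=O(1)$, the partial derivatives of $j\psi(\kappa+v\sigma/j)$ in $j$ and $v$ are $O(1/\ell)$ and $O(1)$. As $j$ varies by $o(\ell)$ and $v$ by $o(1)$, the claim follows.

Since $(k,\ell)$ is itself good, \eqref{flat} shows that $\P_{k',\ell'}(\br^+)\sim\P_{k,\ell}(\br)$ uniformly over good restrictions. Lemma~\ref{good} controls the others.
\end{proof}

\subsection{Proof of Proposition~\ref{Puncond}}

Call an $r$-hole \emph{main} if its width is at least $3\ell/2$. For each $r$, a map of perimeter at most $2\ell$ has at most one main $r$-hole, and its other $r$-holes have width at most $\ell/2$. We apply Lemma~\ref{close} conditionally on $(K,L)$, stretching from perimeter $2L$ to $2\ell$, for two different rules.

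\smallskip\noindent\emph{A neighborhood of the root is small in both maps.}
Fix $\eta>0$. By (a) and Lemma~\ref{bighole}, there is $\xi>0$ such that, with $r_n=\lfloor\xi/a_n\rfloor$, the map $Y_n$ has the following property with probability at least $1-\eta$ for large $n$.
\begin{enumerate}
\item[$(*)$] There is a main $r_n$-hole. The inner faces outside it number at most $\eta(k+\ell)$, and their vertices are within distance $\eta/a_n$ of the root vertex in the restriction.
\end{enumerate}
Use the rule that selects the main $r_n$-hole. Property $(*)$ passes to all completions of the stretched restriction, and a map completes at most one of these restrictions. By Lemma~\ref{close}, $X_n$ satisfies $(*)$ with probability at least $1-\eta-o(1)$.

\smallskip\noindent\emph{The two maps can be coupled outside this neighborhood.}
Given $\eta'>0$, consider the smallest $r$ for which there are both a main $r$-hole and another $r$-hole of width at least $\eta'\ell$. Select the first such other hole along the boundary. For $r'<r$, the selected hole lies in the main $r'$-hole, by minimality of $r$. Stretching and refilling it therefore only affects the selected hole and the main $r'$-holes, whose widths do not decrease, and the rule makes the same choice in every completion. In particular, a map completes at most one of the stretched restrictions. By Lemma~\ref{close}, we can couple $X_n$ and $Y_n$ so that, outside an event of vanishing probability, $X_n$ is a completion of $\br^+$ whenever the rule produces $\br$ in $Y_n$.

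Write $h(s)=d(\beta(0),\beta(s))$. By (b), there are $0<s_1<s_2<1/4$ with $\xi>h(s_1)>h(s_2)$. Take $r$ such that $a_nr$ converges to a level strictly between $h(s_2)$ and $h(s_1)$. In $Y_n$, the boundary edges with parameter near $s_1$ are incident to a single $r$-hole. Its arc avoids both the root vertex and the vertex with parameter $s_2$, so it is not main. Hence, for $\eta'$ small enough and $n$ large, with probability at least $1-2\eta$, the rule selects a hole of $Y_n$ at a radius smaller than $r_n$.

\smallskip\noindent\emph{Conclusion.}
With probability $1-O(\eta)$, both maps satisfy $(*)$ and they differ only by the filling of a hole that is disjoint from their main $r_n$-holes. Match the common vertices with themselves, and the vertices of the two fillings with the root vertex. A geodesic between common vertices in one map yields a path in the other if we replace the part between its first and last visits to the hole by a path through the root vertex. The rescaled distortion is thus $O(\eta)$. The common part carries a proportion $1-O(\eta)$ of the edges of both maps. Finally, the boundary numberings differ by at most $2(\ell-L)=o(\ell)$, and the boundary curves of $a_nY_n$ are equicontinuous in probability. The GHPU distance between $a_nX_n$ and $a_nY_n$ is therefore $O(\eta)+o(1)$ with probability $1-O(\eta)-o(1)$.\qed

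\subsection{Short boundaries}

In this section, we assume Theorem~\ref{main}(i) for $\alpha>0$. Let $q_{m,j}=w(m-j+1,j)$ be the number of maps with area $m$ and perimeter $2j$. By \eqref{count},
\[\frac{q_{m+1,j}}{q_{m,j}}=\frac{3(2m+j+1)(2m+j)}{(m-j+2)(m+2j+1)}\,.\]
This ratio increases with $j$, and equals $12\exp\big(-\frac5{2m}+O(j^2/m^2)\big)$ for $j\le m/2$. Let $m\le n$, and let $\br$ be a restriction with perimeter $2\ell$ and $a$ quadrangles. Multiplying these ratios, and using the case $j=1$ as a lower bound for the filling, we obtain
\begin{equation}\label{transfer}
\P\big(\tQ_{n,2\ell}\text{ completes }\br\big)\ge\Big(1-C\,\frac{a+\ell^2}m\Big)\,\P\big(\tQ_{m,2\ell}\text{ completes }\br\big),
\end{equation}
for a universal constant $C$, whatever the perimeter of the hole.

\begin{lemma}\label{smallbdy}
If $\ell=o(\sqrt n)$, then the boundary of $\tQ_{n,2\ell}$ has diameter $o(n^{1/4})$ in probability, for the metric of the map.
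\end{lemma}

\begin{proof}
We may assume that $\ell\to\infty$. By our assumption and (K2), we can choose $m=o(n)$, with $\ell^2/m\to0$ slowly, such that $(9/8m)^{1/4}\tQ_{m,2\ell}\to\BD_0$. Fix a small $\eta>0$. By Lemma~\ref{bighole}, there is $r\asymp m^{1/4}$ such that, with probability at least $1-2\eta$, the boundary of $\tQ_{m,2\ell}$ is at distance less than $r$ from the root vertex and some $r$-hole has at least $(1-\eta)m$ faces. Erase this hole. In all completions, the boundary has diameter at most $2r$. A map of area $n$ completes at most one of these restrictions, since the filling is then its largest $r$-hole. We conclude by \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pshort}]
Let $\ell=o(\sqrt n)$ and fix a small $\eta>0$. We start from $\tQ_{n,2}$. By (K2) and Lemma~\ref{bighole}, there is $r\sim\xi n^{1/4}$ such that, with probability at least $1-\eta/2$, some $r$-hole $\fH$ contains all but $\eta n$ faces, and all the vertices outside it are within distance $\eta n^{1/4}$ of the root vertex.

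Except on an event of probability at most $\eta/2$, the half-perimeter of $\fH$ exceeds $j_n=\lfloor c\sqrt n\rfloor$ for large $n$, provided $c\in(0,\eta)$ is small enough. Otherwise, along a subsequence, it would be $o(\sqrt n)$ with probability bounded below. The filling of $\fH$ is uniform given its type, so by Lemma~\ref{smallbdy} its boundary would shrink to a point in the limit. This point would separate $\beta(0)$ from a set of positive measure in $\BD_0$, contradicting (K3).

We now explore $\tQ_{n,2}$ face by face. Let $\fC_0$ be the set of all inner faces. Given the hole $\fC_i$, choose an edge of its boundary with an endpoint as close as possible to the root vertex, remove the face of $\fC_i$ incident to it, and let $\fC_{i+1}$ be the largest remaining component. Ties are broken using only the explored part. Then $\fC_i$ is uniform given the explored part, and its half-perimeter increases by at most $1$ at each step. Only $r$-near faces are removed until $\fC_i=\fH$. With probability at least $1-\eta$, the half-perimeter thus takes the value $\ell$, and later the value $j_n$, before $\fH$ is reached.

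Fix a value of the explored part at the first time the half-perimeter equals $\ell$, given which this event still has probability at least $1-\eta$. The hole at that time is distributed as $\tQ_{m,2\ell}$, for some $m\in[(1-\eta)n,n]$. Continuing the exploration until the half-perimeter equals $j_n$, we obtain a family of restrictions $\br$ of $\tQ_{m,2\ell}$, of total probability at least $1-\eta$, with the following properties.
\begin{itemize}
\item Each has at most $\eta n$ quadrangles and an empty face of degree $2j_n$.
\item Each vertex of $\br$ is within distance $\eta n^{1/4}$, in $\br$, of the external face or of the empty face, and these two faces are within the same distance of each other. To see this, follow geodesics toward the root vertex of $\tQ_{n,2}$.
\item A map of area $n$ completes at most one of them, since the same exploration recovers $\br$.
\end{itemize}
By \eqref{transfer}, $\tQ_{n,2\ell}$ completes one of these restrictions with probability $1-O(\eta)$. Given $\br$, the filling is uniform, with half-perimeter $j_n$ and area in $[(1-\eta)n,n]$. By our assumption and (K2), its rescaled law is arbitrarily close to that of $\BD_0$ for $\eta$ small and $n$ large. In particular, its boundary has small diameter for its own metric, so its distances are almost those of $\tQ_{n,2\ell}$. By Lemma~\ref{smallbdy} and the second property, $\br$ has small diameter in $\tQ_{n,2\ell}$, and it carries a proportion $O(\eta)$ of the edges. The rescaled map is thus close to the rescaled filling. We let $\eta\to0$.
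\end{proof}

\section{Estimates from the bijective construction}\label{secbij}

We now prove Proposition~\ref{Plong}. For $x\in(0,1)$, let $\kappa=9x/(1-x)^2$, define $\gamma,R,g$ by \eqref{param}, and set
\[\eps=1-x,\qquad[i]=1-x^i.\]
Then $\gamma=x/(3\omega)$, $\omega-x=\eps^2/3$ and $2\eps/3\le1-\omega\le\eps$. In the setting of the proposition, the assumption $k=o(\ell^2)$ reads $\ell\eps^2\to\infty$. The constants $c,C$ below do not depend on $x$.

\subsection{Encoding by admissible trees}

We use the bijection of \cite{BDG04}, in the form described in \cite[Section~4.1]{BCFS}. A \emph{bush} is a plane tree with integer labels that vary by at most $1$ along edges. A quadrangulation with a general boundary of length $2L$ and a marked vertex $\rho$ is encoded by a bridge $(H_0,\dots,H_{2L}=H_0)$ with steps $\pm1$, defined up to an additive constant. At each position $i$ followed by a downstep, the bridge carries a bush with root label $H_i$. The area is the total number of edges of the bushes.

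The vertices other than $\rho$ are those of the bushes, and the labels are the distances to $\rho$, up to a constant. Each corner of a bush is joined to the next corner, in cyclic order, whose label is smaller by one, or to $\rho$ if there is none. The $i$-th boundary vertex $b_i$ is the first vertex with label at most $H_i$ met from position $i$ on, or $\rho$ if there is none.

An excursion of the bridge is the contour of a plane tree $\tau$, with $|\tau|$ vertices, whose root we place at height $1$. Each vertex $v$ of $\tau$ owns an upstep, a downstep, and the bush of that downstep, whose root label is the height of $v$. Let $D_v\ge0$ be the height of $v$ minus the smallest label in the bushes of $v$ and of its descendants. We call $\tau$, with its bushes, \emph{admissible} if $D_v\ge1$ for all $v$. Its \emph{depth} is the value of $D$ at the root.

\begin{lemma}\label{encoding}
The boundary is simple and $\rho$ is an inner vertex if and only if the bridge, read from a minimum, is a concatenation of admissible trees.
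\end{lemma}

\begin{proof}
Two distinct positions with the same label $h$ give the same vertex exactly when one of the two arcs between them carries no label at most $h$. Such an arc starts with an excursion with $D=0$. Likewise, if $b_i=\rho$, then position $i$ starts an excursion with $D=0$. Conversely, the two ends of an excursion with $D=0$ give the same vertex. This makes the boundary non-simple, unless the excursion is the whole bridge, in which case this vertex is $\rho$.
\end{proof}

Give weight $g$ to each edge of a bush and weight $y$ to each vertex of $\tau$. The total weight of bushes is $R$. By \cite{BDG03}, those whose labels go at most $d$ below the root label have weight
\[R_{d+1}=R\,\frac{[d+1][d+4]}{[d+2][d+3]}=R\Big(1-\frac{x^{d+1}[1][2]}{[d+2][d+3]}\Big).\]
Let $F_d$ be the weight of admissible trees of depth at most $d$, and let $F=\lim_dF_d$. Decomposing at the root gives
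\begin{equation}\label{rec}
F_d=\frac{yR_{d+1}}{1-F_{d+1}}-\frac{yR_1}{1-F_1},\qquad d\ge0,
\end{equation}
and this system determines the $F_d$ as power series in $y$. Its solution is a variant of the formulas of \cite{BG}. Write $y=t(1-\gamma t)^2/R$ and $W_d=[d+2]-xt[d]$. Then
\begin{equation}\label{solution}
1-F_d=(1-\gamma t)\frac{[d+3]W_d}{[d+2]W_{d+1}},\qquad F=\gamma t.
\end{equation}
Indeed, this formula gives $F_0=0$, and the identity
\[[d+3]W_d+t[d+1]W_{d+2}=(1+t)[d+2]W_{d+1}\]
shows that $1-F_d+yR_{d+1}/(1-F_{d+1})$ does not depend on $d$.

The series $F$ converges up to $y_c=4/(27gR^3)$, which corresponds to $t_c=\omega/x$ and $F=1/3$. For $0\le t\le t_c$, we have $W_{d+1}=(1-xt)[d+1]+x^{d+1}[2]\ge2\eps/3$. So \eqref{solution} holds on this whole range, and
\begin{equation}\label{tail}
E_d:=F-F_d=(1-\gamma t)\frac{tx^{d+1}[1][2]}{[d+2]W_{d+1}}\le\frac32\,x^d\frac{[2]}{[d+2]}\,.
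\end{equation}
If $t=t_c(1-\delta)$, then
\begin{equation}\label{ydelta}
y/y_c=1-\tfrac34\delta^2-\tfrac14\delta^3.
\end{equation}
Let $\nu$ be the measure on admissible trees given by the weights at $y=y_c$. By Lagrange inversion,
\begin{equation}\label{size}
\nu(|\tau|=j)=\frac1j\binom{3j-2}{j-1}\Big(\frac4{27}\Big)^j\sim c\,j^{-3/2},
\end{equation}
which does not depend on $x$.

\subsection{Generating function of a branch}

The \emph{tail sequence} $f=(f_d)_{d\ge0}$ of a weighted family of admissible trees, possibly with marks, gives the total weight of its members of depth larger than $d$. Thus $f_0$ is the total weight, and $E$ is the tail sequence of all admissible trees. We use the norm $\|f\|=\sup_dx^{-d}|f_d|$, so that $\|E\|\le3/2$.

Consider admissible trees whose root has $r$ distinguished children, in a given order, carrying trees from families with tail sequences $f^1,\dots,f^r$. Their tail sequence is
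\[\sV(f^1,\dots,f^r)_d=\frac{yR}{(1-F)^{r+1}}\prod_if^i_0-\frac{yR_{d+1}}{(1-F_{d+1})^{r+1}}\prod_i(f^i_0-f^i_{d+1}),\]
which is $E$ when $r=0$. The first prefactor is at most $C_r/x$, while $1-R_{d+1}/R$ and $E_{d+1}$ are $O(x^{d+1})$. Hence
\begin{equation}\label{vertex}
\|\sV(f^1,\dots,f^r)\|\le C_r\prod\nolimits_i\|f^i\|.
\end{equation}

For $r=1$, we allow different weights on the two sides. The subtrees to the left and to the right of the distinguished child receive weights $y_1$ and $y_2$ per vertex, and the root receives $\sqrt{y_1y_2}$. Let $t_i=t_c(1-\delta_i)$ correspond to $y_i$, with $\delta_i\in(0,1)$, and set $t=\sqrt{t_1t_2}$ and $\delta=\max(\delta_1,\delta_2)$. By \eqref{solution}, the resulting operator is
\[(\sP f)_d=(t-e_d)f_0+e_df_{d+1},\qquad e_d=\frac{\sqrt{y_1y_2}\,R_{d+1}}{(1-F_{d+1}(y_1))(1-F_{d+1}(y_2))}=t\,\frac{\chi_{d+1}}{\chi_d},\]
where, with $m_d=x^{d+1}[2]/[d+1]$,
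\begin{equation}\label{chi}
\chi_d=\frac{(m_d+1-xt_1)(m_d+1-xt_2)}{1+m_d}=\chi_\infty+m_d-t^2m_{d+2}.
\end{equation}
Since $e_d$ increases to $t$, the operator $\sP$ is positive and $\chi_d$ is nonincreasing. Adding a branch of arbitrary length below a tree, with an extra weight $u$ per vertex of the branch, amounts to applying
\[\sG_u=\sum_{h\ge0}u^h\sP^h.\]

\begin{lemma}\label{resolvent}
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that $\|\sG_u\|\le C/\delta$ whenever $0<u\le1+c\delta$.
\item[(ii)] Suppose that $\delta_1=\delta_2=\delta=o(\eps)$ and $0\le1-u=O(\delta)$. Then, in operator norm,
\[\delta\,\sG_u=\frac{\delta}{\delta+A(x)(1-u)}\,\Pi+o(1),\]
where $\Pi$ has rank one, satisfies $\|\Pi\|\le C$, and does not depend on $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=ut$. For $c\le1/4$, we have $xs\le\omega(1-\delta/4)$, so $1/(1-xs)\le C/(\eps+\delta)$. Moreover, $m_d\le2/(d+1)$ and $2\eps/3\le1-xt_i\le\eps+\delta$. Writing $\hat\chi_d=\chi_d-\chi_\infty$, we deduce from \eqref{chi} that
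\begin{equation}\label{chibound}
\chi_d\le C\big((d+1)^{-2}+(\eps+\delta)^2\big),\qquad\frac{\hat\chi_d}{\chi_d}\le\min\Big(1,\frac{3m_d}\eps\Big)\le7x^{d+1}.
\end{equation}

Let us solve $\phi=f+u\sP\phi$ among sequences of finite norm. Multiplying the $i$-th equation by $s^i\chi_i$ and summing over $i\ge d$, we find the equivalent equation $\phi=\sJ f+\phi_0\zeta$, where
\begin{align*}
(\sJ f)_d&=\frac1{\chi_d}\sum_{i\ge d}s^{i-d}\chi_if_i,\\
\zeta_d&=\frac1{\chi_d}\sum_{i\ge d}s^{i-d+1}(\chi_i-\chi_{i+1})=\frac{s\hat\chi_d}{\chi_d}+\frac{s-1}{\chi_d}\sum_{i>d}s^{i-d}\hat\chi_i.
\end{align*}
Set $\langle f\rangle=\sum_is^i\chi_if_i$ and $\Lambda=\chi_0(1-\zeta_0)$. If $\Lambda>0$, the unique solution is
\begin{equation}\label{Gformula}
\phi=\sJ f+\frac{\langle f\rangle}\Lambda\,\zeta,\qquad\phi_0=\frac{\langle f\rangle}\Lambda\,.
\end{equation}
For $f\ge0$, it is nonnegative, so it dominates the series $\sG_uf$. That series then has finite norm and solves the same equation. Hence $\phi=\sG_uf$.

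Using \eqref{chibound}, $\zeta\ge0$ and $xs-x\le\eps^2/3$, we get
\[\|\sJ\|\le C/(\eps+\delta),\qquad|\langle f\rangle|\le C\|f\|,\qquad\|\zeta\|\le C.\]
Next, $\Lambda=\chi_\infty+(1-s)\sum_is^i\hat\chi_i$, and by \eqref{chi},
\[\sum_is^i\hat\chi_i=x+x^2+sx^2+(s^2-t^2)\sum_is^im_{i+2}.\]
Expanding gives $\Lambda=3\omega-x(t_1+t_2+t)+(1-u)B$, where
\begin{equation}\label{B}
B=xt(1+xs+xt)+(1+u)(xs-x)(xt)^2\sum_{i\ge0}(xs)^i\frac{[2]}{[i+3]}\,.
\end{equation}
At $u=1$, we have $\Lambda\ge\omega\delta\ge\delta/3$. Since $\Lambda$ is nonincreasing in $u$ and $B\le C$, we get $\Lambda\ge\delta/6$ for $u\le1+c\delta$, if $c$ is small. This proves (i).

In the setting of (ii), both $xs$ and $xt$ are $\omega+O(\delta)$, and $xs-x=\eps^2/3+O(\delta)$. The sum in \eqref{B} is $O(1/\eps)$, and replacing $xs$ by $\omega$ changes it by $O(\delta/\eps^2)$. Comparing with \eqref{defA}, we obtain $B=3\omega A(x)+O(\delta/\eps)$, so that
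\[\Lambda\sim3\omega\big(\delta+A(x)(1-u)\big).\]
Replacing $u$ by $1$ changes $\langle f\rangle$ by at most $C\delta\|f\|\sum_ii\omega^i\chi_i=O(\delta/\eps)\|f\|$. By the second expression of $\zeta$, it changes $\zeta$, in norm, by at most
\[C\delta+C\delta\sum_j\omega^j+C(\eps^2+\delta)\delta\sum_jj\omega^{j-1}=O(\delta/\eps).\]
Finally, $\delta\|\sJ\|=O(\delta/\eps)$. Thus (ii) holds with $\Pi f=\langle f\rangle\zeta/(3\omega)$, evaluated at $u=1$.
\end{proof}

\subsection{Scaling limit of admissible trees}

Let $H$ be the linearly interpolated contour of $\tau$. Let $\Omega$ be the largest absolute difference between a label of a bush and the label of the root of that bush.

\begin{prop}\label{contour}
Assume that $\ell\eps^2\to\infty$, and fix $0<s_1<s_2$. Under $\nu(\,\cdot\mid s_1\ell\le|\tau|\le s_2\ell)$,
\[\Big(\frac{|\tau|}\ell,\ \Big(\frac{H_{2|\tau|s}}{A(x)\sqrt{6|\tau|}}\Big)_{0\le s\le1}\Big)\tod(S,\be),\]
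where $S$ is independent of $\be$ and has density proportional to $s^{-3/2}$ on $[s_1,s_2]$. Moreover, for every $\eta>0$,
\begin{equation}\label{bushes}
\int e^{-|\tau|/\ell}\,\mathbf 1_{\{\Omega>\eta\sqrt\ell\}}\,d\nu=o(\ell^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
\emph{Tightness.} Fix $\Delta\ge1$. We claim that, for some $c>0$,
\begin{equation}\label{twopoint}
\int e^{-|\tau|/\ell}\sum_{1\le i<j\le2|\tau|}e^{-(j-i)/\Delta}\,e^{c|H_j-H_i|/\sqrt\Delta}\,d\nu\le C\sqrt\ell\,\Delta.
\end{equation}
Let $v$ and $v'$ own the steps $i$ and $j$, so that $|H_j-H_i|$ is at most their distance in $\tau$ plus $1$. Take an interior vertex of the path from $v$ to $v'$, other than their last common ancestor. One of its two steps, together with all the subtrees on the corresponding side of the path, lies between $i$ and $j$.

Set $y=y_ce^{-1/\ell}$ and $y'=ye^{-2/\Delta}$. The one or two branches of the path are then counted by operators $\sG'$ and $\sG''$ with side weights $y,y'$ and with $u=e^{c/\sqrt\Delta}$. Everywhere else, we bound the weights by $y$. The left-hand side of \eqref{twopoint} is thus at most a constant times the coordinate $0$ of
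\[\sG_1\sV(\sG'E,\sG''E)+\sG_1\sV(\sG'E)+\sG_1E.\]
By \eqref{ydelta} and Lemma~\ref{resolvent}(i), $\|\sG_1\|\le C\sqrt\ell$ and $\|\sG'\|,\|\sG''\|\le C\sqrt\Delta$. With \eqref{vertex}, this proves \eqref{twopoint}.

The conditioning event has measure of order $\ell^{-1/2}$, so under the conditional law,
\[\E\sum_{0<j-i\le\Delta}|H_j-H_i|^8\le C\ell\Delta^5.\]
Summing over dyadic $\Delta$ shows that the rescaled contour $\tilde H$ satisfies $\E\iint|\tilde H_s-\tilde H_{s'}|^8|s-s'|^{-4}\,ds\,ds'\le C$. The Garsia--Rodemich--Rumsey inequality gives tightness.

\smallskip\noindent\emph{Identification.} We follow the approach through reduced trees of Aldous \cite{Ald}. Fix $q\ge1$ and $\lambda>0$, and take $y=y_ce^{-\lambda/\ell}$, so that $\delta\sim\sqrt{4\lambda/(3\ell)}=o(\eps)$. By \eqref{size}, trees with a set of $q$ marked vertices have total weight of order $\ell^{q-1/2}\asymp\delta^{1-2q}$.

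Call \emph{nodes} the marked vertices and their last common ancestors. They form a plane tree, the \emph{shape}. Below each node $v$ lies a branch of non-nodes, to which we assign the weight $u_v=\exp\big(-\theta_v/(A(x)\sqrt{6\ell})\big)$ per vertex, with $\theta_v\ge0$. The generating function of a given shape is obtained by composing one operator $\sG_{u_v}\sV$ for each node.

There are at most $2q-1$ nodes, with equality only if the shape is binary and the marks are its leaves. By \eqref{vertex} and Lemma~\ref{resolvent}(i), the other shapes contribute $O(\delta^{2-2q})$. Write $\Pi E=c_1\zeta$ and $\Pi\sV(\zeta,\zeta)=c_2\zeta$, where $\zeta$ is taken at $u=1$. By Lemma~\ref{resolvent}(ii), each binary shape contributes
\[\delta^{1-2q}\Big(c_1^q\,c_2^{q-1}\,\zeta_0\prod_v\frac{\sqrt{8\lambda}}{\sqrt{8\lambda}+\theta_v}+o(1)\Big).\]
After normalization, the shape is therefore asymptotically uniform among binary plane trees with $q$ leaves. The branch lengths divided by $A(x)\sqrt{6\ell}$ are asymptotically independent of the shape and of each other, and exponential with parameter $\sqrt{8\lambda}$.

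This is the law of the tree spanned by $q$ uniform times of a Brownian excursion, when It\^o's measure is biased by $T^qe^{-\lambda T}$ and normalized, $T$ being the duration \cite[Section~2]{LG05}. By tightness, we may extract a subsequence along which the rescaled contours converge on every window $[s_1,s_2]$. By \eqref{size}, the limiting durations are distributed as under It\^o's measure, and under the bias no mass escapes to $0$ or $\infty$. Letting $\lambda$ vary and inverting the Laplace transform, we see that for almost every duration, the values of the limit at $q$ ordered uniform times are distributed as for a Brownian excursion of that duration. Letting $q\to\infty$ identifies the limit.

\smallskip\noindent\emph{Bushes.} Take $y=y_ce^{-1/\ell}$ and $h=\lfloor\eta\sqrt\ell\rfloor$, so that $h\eps\to\infty$. Let $f$ be the tail sequence of admissible trees whose root bush deviates from its root label by more than $h$. By the symmetry of labels and \eqref{tail},
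\[f_i\le f_0\le\frac{2y(R-R_{h+1})}{1-F}\le C\eps^2x^h,\qquad\text{and}\qquad f_i\le E_i\le C\eps x^i\quad\text{for }i>h.\]
As $t^ix^h\le\omega^h$ for $i\le h$, \eqref{chibound} gives, at $u=1$,
\[\langle f\rangle\le C\eps^2(1+h\eps)e^{-2h\eps/3}=o(1/\ell),\]
where we used $\ell\eps^2\to\infty$. The left-hand side of \eqref{bushes} is at most $(\sG_1f)_0=\langle f\rangle/\Lambda\le C\sqrt\ell\,\langle f\rangle$.
\end{proof}

\subsection{Proof of Proposition~\ref{Plong}}

\emph{Pointed maps.} Fix $\eta\in(0,1)$, and assume that $\ell\eps^2\to\infty$. Consider maps with a simple boundary and a marked inner vertex $\rho$, of type $(K,L)$ with $(1-\eta)\ell\le L\le\ell$. Let $\P_x$ be the probability measure proportional to the weight $g^{K+L-1}y_c^L/(2L)$.

By Lemma~\ref{encoding}, such a map is encoded by a sequence $(\tau_1,\dots,\tau_N)$ of admissible trees, with a marked step in $\tau_1$ that gives the root. Summing over the marked step, the sequence has weight $(|\tau_1|/L)\prod_i\nu(\tau_i)$. By Lagrange inversion of $-\log(1-F)$, the total weight of $\{L=j\}$ is
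\[\frac1j\binom{3j-1}{j-1}\Big(\frac4{27}\Big)^j\sim\frac32\,\nu(|\tau|=j),\]
which does not depend on $x$. On the other hand, the possibly empty sequences $(\tau_2,\dots,\tau_N)$ have total weight $3/2$, and the law of their total size does not depend on $x$. Sequences in which this size is bounded by a large constant therefore carry almost all the mass. Up to a vanishing error in total variation, $\tau_1$ thus has law $\nu(\,\cdot\mid(1-\eta)\ell\le|\tau|\le\ell)$ and is independent of $(\tau_2,\dots,\tau_N)$, whose total size is tight. By \eqref{bushes}, $\Omega=o(\sqrt\ell)$ in probability, where $\Omega$ now refers to all the bushes.

Read the bridge from the start of $\tau_1$. For $i\le j$, we have
\[0\le d(b_i,b_j)-\Big(H_i+H_j-2\min_{[i,j]}H\Big)\le2\Omega+2.\]
For the upper bound, follow the edges toward smaller labels from $b_i$ and $b_j$ until the two paths merge. For the lower bound, let $a\in[i,j]$ achieve the minimum. By planarity, any path from $b_i$ to $b_j$ meets a fixed geodesic from $b_0$ or from $b_a$ to $\rho$, hence visits a label at most $H_a$. The same merging argument puts every vertex within distance $3\Omega+3$ of the boundary.

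Let $\hat Y$ be the map rescaled by $(A(x)\sqrt{6L})^{-1}$, with its measure replaced by the image of Lebesgue measure under its boundary curve. The root is at a uniform position, and the law of $\cT$ is invariant under cyclic shifts of its curve \cite{LGW}. Proposition~\ref{contour} therefore gives, under $\P_x$,
\begin{equation}\label{pointed}
(\hat Y,L/\ell)\tod(\cT,S),\qquad\text{with $\cT$ and $S$ independent.}
\end{equation}

\smallskip\noindent\emph{Conditioning on the number of inner vertices.} Suppose that $k\ge1$, and let $x$ correspond to $\kappa=k/\ell$. We perturb the parameter, in the spirit of the transfer method of Stufler \cite{Stu}. For $\theta\in\mathbb R$, let $x_\theta$, $\kappa_\theta$, $R_\theta$ correspond to the weight $ge^{\theta/\sigma}$. From \eqref{param},
\[\frac{d(3\log R)}{d\log g}=\kappa,\qquad\frac{d\kappa}{d\log g}=\frac{\kappa(\kappa+3)(2\kappa+3)}9\,.\]
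If $k\to\infty$, then $\sigma=o(k)$ and $\kappa_\theta\sim\kappa$. If $k$ is constant, then $\kappa_\theta\sim\kappa e^{\theta/\sqrt k}$. In both cases, $x_\theta$ is well defined for large $n$, \eqref{pointed} holds under $\P_{x_\theta}$, and $A(x_\theta)\sim A(x)$. With $\Xi=(K-1-\kappa L)/\sigma$,
\[\frac{d\P_{x_\theta}}{d\P_x}=\exp\Big(\theta\Xi-\frac L\ell\Psi_n(\theta)\Big),\qquad\Psi_n(\theta)=3\ell\log\frac{R_\theta}R-\frac{\theta k}\sigma\,.\]
The function $\Psi_n$ converges to $\Psi(\theta)=\theta^2/2$ in the first case, and to $\Psi(\theta)=k(e^{\theta/\sqrt k}-1)-\theta\sqrt k$ in the second. The law of $L$ does not depend on $\theta$, so $\E_x[e^{\theta\Xi}\mid L]=e^{\Psi_n(\theta)L/\ell}$. Given $L$, the variable $\Xi$ is thus asymptotically Gaussian in the first case, and $K-1$ is asymptotically Poisson in the second.

Let $(\cT,S,\Xi_\infty)$ be a subsequential limit of $(\hat Y,L/\ell,\Xi)$ under $\P_x$. All exponential moments of $\Xi$ are bounded. By \eqref{pointed} under $\P_{x_\theta}$, for bounded continuous $\Phi$ and $\varphi$,
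\[\E\big[\Phi(\cT)\varphi(S)e^{\theta\Xi_\infty-S\Psi(\theta)}\big]=\E[\Phi(\cT)]\,\E[\varphi(S)]\qquad\text{for all }\theta.\]
By uniqueness of Laplace transforms, $\cT$ is independent of $(S,\Xi_\infty)$. So $\hat Y$ still converges to $\cT$ after conditioning on $\{|\Xi|\le\eta\}$ in the first case, and on $\{K=k\}$ in the second. Forget the marked vertex and let $\eta\to0$ slowly. We obtain a proxy $Y_n$ such that $\hat Y_n\to\cT$.

Suppose now that $k=0$. Take $x=\ell^{-2}$, so that $A(x)\to A(0)$ and $K=1$ with probability tending to $1$. We condition on $\{K=1,N=1\}$, which preserves \eqref{pointed} by the asymptotic independence shown above. On this event, $\rho$ is the only inner vertex and has a single neighbor. It has degree $1$, since two parallel edges would enclose another inner vertex. Deleting $\rho$ and collapsing the resulting digon is a bijection onto maps of type $(0,L)$ with a marked oriented edge, and it preserves distances between the other vertices. All maps of type $(0,L)$ have the same number of edges, so letting $\eta\to0$ slowly again gives a proxy with $\hat Y_n\to\cT$.

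\smallskip\noindent\emph{The area measure.} Along a subsequence, the degree measure of $Y_n$ converges jointly to a probability measure $\mu'$ on $\cT$. It remains to show that $\mu'$ is the measure $\mu$ of $\cT$.

Fix rationals $h>0$ and $s\in(0,1)$. On the event $\be_s>h$, let $\mathcal C$ be the closed subtree above height $h$ that contains $\beta(s)$. Let $r=\lfloor hA(x)\sqrt{6L}\rfloor$, and select the $r$-hole incident to the boundary edge with parameter $s$. Its width is at least $2L(\mu(\mathcal C)-o(1))$. Any subsequential limit of this hole is connected, contains $\beta(s)$ and lies at height at least $h$, so it is contained in $\mathcal C$.

Apply Lemma~\ref{good} given $(K,L)$, noting that $\sigma=o(k+\ell)$. If $(i,j)$ is the type of the hole, then in probability its share of the edges is
\[\frac{2i+3j-2}{2K+3L-2}=\frac jL+o(1)\ge\mu(\mathcal C)-o(1).\]
Hence $\mu'(\mathcal C)\ge\mu(\mathcal C)$. Almost surely, these countably many subtrees are pairwise nested or disjoint, and $\mu$-almost every point belongs to arbitrarily small ones. Therefore $\mu'(O)\ge\mu(O)$ for every open set $O$. Both are probability measures, so $\mu'=\mu$.\qed

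\appendix
\section{Gromov--Hausdorff--Prokhorov--uniform topology}\label{app}

Consider compact metric spaces equipped with a probability measure and a continuous curve indexed by $[0,1]$. Given isometric embeddings of two such spaces into a common metric space, add up the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and the uniform distance between the curves. The GHPU distance is the infimum of this sum over all embeddings. Up to isomorphism, it defines a Polish space; see \cite[Section~1.2.3]{GM}.

We use the following criterion. Suppose that a correspondence between two spaces has distortion at most $\eta$, that some coupling of the measures gives it mass at least $1-\eta$, and that at each time the two curves are within distance $\eta$ of a pair of corresponding points. Then the GHPU distance is $O(\eta)$, as one sees by placing corresponding points at distance $\eta$ in the disjoint union.

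\end{document}
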